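\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\lrarr}{\leftrightarrow}
\newcommand{\lorarr}{\longrightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bH}{\overline{H}}
\newcommand{\mcl}{\mathcal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title[Cohomology of the Extraspecial $p$-Group by Counting]
{A Counting Proof of the Hida--Yagita Theorem on the
Cohomology of the Extraspecial $p$-Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. Hida and Yagita described the mod $p$
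cohomology of the extraspecial group $E=p_+^{1+2}$, up to composition
factors, as a module over the double Burnside algebra. Their proof
rests on the presentation of the ring $H^*(E,\bZ)$ and on an
isomorphism theorem for the Milnor operation $Q_1$. We give a short
proof which assumes neither. It compares an upper bound for the order
of $H^{2n+1}(E,\bZ)$ with a lower bound for the order of its image
under $Q_1$.
\end{abstract}

\section{Introduction}
Throughout, $p$ is an odd prime and $E$ is the nonabelian group of
order $p^3$ and exponent $p$. The double Burnside algebra $A_p(E,E)$
over $\Fp$ acts on $H^*(E,\Fp)$, and the composition factors of this
module determine the cohomology groups of the stable summands of $BE$.
Hida and Yagita \cite{HY} found the composition factors of
$$H^*(E)=(\Fp\ot H^*(E,\bZ))/\sqrt{(0)},$$
and in \cite{HY2} they passed from $H^*(E)$ to $H^*(E,\Fp)$. The
purpose of this paper is to simplify the proof of the main theorem
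of \cite{HY2}.

Let $N$ be the nilradical of $\Fp\ot H^{even}(E,\bZ)$. Classes of odd
degree have square zero, so $H^*(E)=(\Fp\ot H^{even}(E,\bZ))/N$. Its
part of positive degree is denoted by $H^+(E)$. Let
$$I=(y_1v,y_2v)H^*(E),$$
where $y_1,y_2\in H^2(E)$ and $v\in H^{2p}(E)$ are the usual classes,
defined in section 2. For graded $A_p(E,E)$-modules, $M\lrarr L$ means
that in each degree $M$ and $L$ have the same composition factors,
counted with multiplicity. Shifts are defined by $M[i]^n=M^{n-i}$.

\begin{thm}[{\cite[Theorem 1.1]{HY2}}]\label{main}
$N$, $H^*(E)$ and $I$ are $A_p(E,E)$-modules, and we have the
following. \\
{\rm(1)} $H^{even}(E,\Fp)\lrarr H^*(E)\op N\op I[-2p]$. \\
{\rm(2)} $H^{odd}(E,\Fp)\lrarr I[-2p+1]\op(N\op H^+(E))[-1]$.
\end{thm}

The proof in \cite{HY2} combines Bockstein sequences with two quoted
results, in which the work lies. One is the presentation of the ring
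$H^*(E,\bZ)$, due to Lewis \cite{Lewis}. The other is Yagita's
isomorphism $Q_1:H^{odd}(E,\bZ)\cong I$, quoted there from
\cite[section 1]{Y98}. Leary \cite{L91} obtained the presentation more
quickly than Lewis by embedding $E$ in a one-dimensional Lie group $G$.
He determines the differentials $d_3$ and $d_{2p-1}$ for the central
extension $S^1\to G\to C_p\times C_p$, finds the relations in
$H^*(BG,\bZ)$ by transfer calculations, and then computes the Gysin
sequence of $BE\to BG$.

We show that a count replaces these calculations. Put
$$d(n)=n+\lceil n/p\rceil \qquad (n\geq 0).$$
We prove the three inequalities
\[p^{d(n)}\leq |I^{2n+2p}|\leq |Q_1H^{2n+1}(E,\bZ)|,\qquad
|H^{2n+1}(E,\bZ)|\leq p^{d(n)},\]
where the image of $Q_1$ is taken in $H^*(E)$. The first is polynomial
interpolation, the second comes from two explicit $2$-cocycles, and the
third comes from a spectral sequence which collapses by parity.
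Together they force Yagita's isomorphism. We compute no differential
and need no set of generators or relations for $H^*(E,\bZ)$ or
$H^*(E)$. The exponents of the integral cohomology groups, which are
used in \cite{HY2}, are not needed either, and $p=3$ requires no
separate treatment. Apart from textbook material, we quote only
Quillen's nilpotence theorem.

Several ingredients are borrowed. The use of $Q_1$ is due to Yagita,
and the Bockstein sequence is used as in \cite{HY2}. The group $G$ is
that of \cite{L91}, where the construction is credited to Kropholler
and Huebschmann and where $H^{odd}(BG,\bZ)=0$ is proved by the method
above. We prove this vanishing from the vanishing of $H^1(C_p,-)$ on
the cohomology of a subgroup of index $p$, a device familiar from
Morava $K$-theory \cite{K}. Up to sign, our cocycles represent the
Massey products in \cite[Theorem 6]{L92}. What we add is the counting
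argument.

In section 2, we fix notation and bound $I$ from below. In section 3,
we bound $H^{odd}(E,\bZ)$ from above. In section 4, we compare the two
bounds and prove Theorem \ref{main}.

\section{Preliminary results on $H^*(E)$}
We identify $E$ with $\Fp^3$, with multiplication
$$(i,j,k)(i',j',k')=(i+i',\ j+j',\ k+k'+ij').$$
Let $a=(1,0,0)$, $b=(0,1,0)$, $c=(0,0,1)$, so that $c$ is central and
$b^{-1}ab=ac$. Let $x_1,x_2,t:E\to\Fp$ be the three coordinates. The
first two are homomorphisms, and
\[t(gh)=t(g)+t(h)+x_1(g)x_2(h). \tag{2.1}\]

Write $\hat\beta$ for the integral Bockstein and $\beta$ for its
reduction mod $p$, and let $\zeta$ be the primitive $p$-th root of
unity $\exp(2\pi\sqrt{-1}/p)$. We set
$$y_i=\hat\beta(x_i),\qquad v=c_p(\rho),$$
where $\rho$ is the irreducible representation of degree $p$ on which
$c$ acts as $\zeta$. We regard $\bH^n=\Fp\ot H^n(E,\bZ)$ as a subspace
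of $H^n(E,\Fp)$, and we use the same letter for an integral class and
its reductions.

Let $\mcl{A}(E)$ be the set of the $p+1$ maximal elementary abelian
subgroups of $E$. For $A=\la g,c\ra\in\mcl{A}(E)$, let $x,z$ be the
basis of $H^1(A,\Fp)$ dual to $g,c$. Then
$$H^*(A,\Fp)=\Fp[y,u]\ot\Lambda(x,z),\qquad y=\beta x,\quad u=\beta z.$$
The restriction of $\rho$ to $A$ is the sum of the $p$ characters
which send $c$ to $\zeta$. Hence
\[y_i|_A=x_i(g)y,\qquad v|_A=\prod_{j\in\Fp}(u+jy)=u^p-y^{p-1}u,
\tag{2.2}\]
in agreement with \cite[section 4]{HY}. As $A$ varies,
$(x_1(g):x_2(g))$ runs through $\mathbb{P}^1(\Fp)$.

The double Burnside ring $A_{\bZ}(E,E)$ has a basis whose elements act
on cohomology as $\Tr_Q^E\varphi^*$, for subgroups $Q\leq E$ and
homomorphisms $\varphi:Q\to E$, and $A_p(E,E)=\Fp\ot A_{\bZ}(E,E)$.
This action commutes with reduction mod $p$, with $\hat\beta$, and
with the Steenrod operations, since transfers commute with stable
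operations.

\begin{lem}\label{detect}
An element of $\bH^{even}$ restricts into $\Fp[y,u]$ on each
$A\in\mcl{A}(E)$, and it lies in $N$ if and only if all these
restrictions vanish. Moreover, $N$ is an $A_p(E,E)$-submodule of
$\bH^{even}$.
\end{lem}

\begin{proof}
The restriction has the form $h+h'xz$ with $h,h'\in\Fp[y,u]$. Its
Bockstein $h'(yz-xu)$ is zero, so $h'=0$. Thus nilpotent elements
restrict to zero. The converse is Quillen's theorem
\cite[Theorem 7.1]{Q}: a mod $p$ cohomology class of a finite group
which vanishes on all elementary abelian $p$-subgroups is nilpotent.

By the double coset formula, $(\Tr_Q^E\varphi^*\xi)|_A$ is a sum of
terms $\Tr_B^A\psi^*\xi$ with $B\leq A$ and $\psi:B\to E$. Since
$\psi(B)$ is elementary abelian, these terms vanish if $\xi\in N$.
\end{proof}

\begin{lem}\label{lower}
For $n\geq 0$, we have $\dim I^{2n+2p}\geq d(n)$.
\end{lem}

\begin{proof}
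For $0\leq j<\lceil n/p\rceil$, let $F_j$ be a binary form of degree
$n-pj>0$ over $\Fp$. Then $\sum_jF_j(y_1,y_2)v^{j+1}$ lies in
$I^{2n+2p}$. By (2.2), its restriction to $A=\la g,c\ra$ is
$$\sum_jF_j(x_1(g),x_2(g))\,y^{n-pj}(u^p-y^{p-1}u)^{j+1}.$$
The polynomials $y^{n-pj}(u^p-y^{p-1}u)^{j+1}$ have distinct degrees
in $u$. So the element can be zero only if every $F_j$ vanishes on
$\mathbb{P}^1(\Fp)$. By interpolation, vanishing at these $p+1$ points
imposes $1+\min(m,p)$ independent conditions on forms of degree $m$.
Hence
\[\dim I^{2n+2p}\geq\sum_{0\leq j<\lceil n/p\rceil}
\bigl(1+\min(n-pj,p)\bigr)=\lceil n/p\rceil+n. \qedhere\]
\end{proof}

\section{The order of $H^{odd}(E,\bZ)$}
Let $C_p=\la\sigma\ra$ act on the ring $\bZ[y,u]/(py)$ by
$$\sigma y=y,\qquad \sigma u=u+y.$$
Let $M_k$ be the group of homogeneous polynomials of degree $k$ in
this ring, and let $T_k$ be its torsion subgroup. Then $pT_k=0$, and
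$M_k/T_k\cong\bZ$ with trivial action.

\begin{lem}\label{cyclic}
For $k\geq 0$, we have the following. \\
{\rm(1)} $\dim T_k^{C_p}=\lceil k/p\rceil$. \\
{\rm(2)} $H^i(C_p,M_k)$ is zero for odd $i$ and has order $p$ for even
$i>0$.
\end{lem}

\begin{proof}
For $0\leq r\leq k$, put
$$e_r=y^{k-r}\prod_{j=0}^{r-1}(u-jy).$$
Then $e_0,\dots,e_{k-1}$ is a basis of $T_k$, and $M_k=T_k\op\bZ e_k$.
The difference operator $\Delta=\sigma-1$ satisfies
$$\Delta e_r=re_{r-1},$$
where $e_r=0$ for $r<0$. So the $e_r$ with $0\leq r<k$ and $p\mid r$
form a basis of $T_k^{C_p}$. This proves (1).

The norm $\nu=1+\sigma+\cdots+\sigma^{p-1}$ acts as $p$ on $M_k/T_k$,
so $\ker\nu\subset T_k$. On $T_k$ we have $\nu=\Delta^{p-1}$, that is,
$$\nu e_r=r(r-1)\cdots(r-p+2)\,e_{r-p+1}\qquad(0\leq r<k).$$
The coefficient is nonzero mod $p$ exactly when $p\mid r+1$. Hence
$\ker\nu$ is spanned by the $e_r$ with $r<k$ and $p\nmid r+1$. These
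elements also span $\Delta M_k$, so
$H^{odd}(C_p,M_k)=0$. Finally, the Herbrand quotient $|H^2|/|H^1|$ is
unchanged on dividing by a finite submodule
\cite[Chapter VIII, \S4]{S}. For $M_k$ it is therefore the same as for
$\bZ$, namely $p$. This proves (2).
\end{proof}

\begin{prop}\label{upper}
For $n\geq 0$, we have $|H^{2n+1}(E,\bZ)|\leq p^{d(n)}$.
\end{prop}

\begin{proof}
Let $G=(E\times S^1)/\la(c,\zeta^{-1})\ra$. Its subgroup
$K=\la a\ra\times S^1$ is normal, and $G/K\cong C_p$ is generated by
$b$. By the K\"unneth formula,
$$H^*(BK,\bZ)=\bZ[y,u]/(py),$$
where $y,u\in H^2(BK,\bZ)=\Hom(K,S^1)$ send $(a^i,s)$ to $\zeta^i$ and
$s$ respectively. Since $b^{-1}ab=ac$, conjugation by $b$ fixes $y$
and sends $u$ to $u+y$. Thus $H^{2k}(BK,\bZ)=M_k$.

Consider the spectral sequence
$$H^i(C_p,H^j(BK,\bZ))\Longrightarrow H^{i+j}(BG,\bZ).$$
By Lemma \ref{cyclic}, its terms vanish unless $i$ and $j$ are both
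even. So it collapses, and $H^{odd}(BG,\bZ)=0$. In total degree $2n$,
there are $n$ terms with $i>0$, each of order $p$, and the torsion
subgroup of the term with $i=0$ is $T_n^{C_p}$. Hence the torsion
subgroup of $H^{2n}(BG,\bZ)$ has order at most
$p^n\cdot p^{\lceil n/p\rceil}=p^{d(n)}$.

Since $G/E\cong S^1$, we may regard $BE$ as a principal circle bundle
over $BG$. The Gysin sequence
$$0=H^{2n+1}(BG,\bZ)\lorarr H^{2n+1}(E,\bZ)\lorarr H^{2n}(BG,\bZ)$$
embeds the finite group $H^{2n+1}(E,\bZ)$ in that torsion subgroup.
\end{proof}

\section{Composition factors of $H^*(E,\Fp)$}
The Milnor operation $Q_1=P^1\beta-\beta P^1$ is a graded derivation
of degree $2p-1$ \cite{M}. On $H^*(A,\Fp)$ it is given by
$$Q_1x=y^p,\qquad Q_1z=u^p,\qquad Q_1y=Q_1u=0.$$
If $\xi$ is an integral class, then $Q_1\xi=-\beta P^1\xi$ is the
reduction of an integral class. So $Q_1$ induces a homomorphism of
$A_{\bZ}(E,E)$-modules
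$$\theta:H^{2n+1}(E,\bZ)\lorarr \bH^{2n+2p}\lorarr H^{2n+2p}(E).$$

\begin{lem}\label{onto}
The image of $\theta$ contains $I$.
\end{lem}

\begin{proof}
Define $2$-cochains $f_1,f_2:E\times E\to\Fp$ by
\begin{align*}
f_1(g,h)&=x_1(g)t(h)+\tfrac12x_1(g)^2x_2(h),\\
f_2(g,h)&=-t(g)x_2(h)-\tfrac12x_1(g)x_2(h)^2.
\end{align*}
By (2.1), the coboundary of the first term of $f_i$ takes the value
$x_1(g)x_i(h)x_2(l)$ at $(g,h,l)$, and that of the second term takes
the opposite value. So $f_i$ is a cocycle. Moreover,
$$f_i(g,c)-f_i(c,g)=x_i(g).$$

Let $A=\la g,c\ra\in\mcl{A}(E)$. The rule $f\mapsto f(g,c)-f(c,g)$
defines a linear form on $H^2(A,\Fp)$. Its value on $xz$ is $1$. It
vanishes on $y$ and $u$, since these are inflated from cyclic groups.
Hence $[f_i]|_A-x_i(g)xz$ is a linear combination of $y$ and $u$. The
class $a_i=\hat\beta[f_i]\in H^3(E,\bZ)$ therefore satisfies, mod $p$,
$$a_i|_A=x_i(g)(yz-xu).$$
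Let $w\in H^{even}(E,\bZ)$. Since $w|_A\in\Fp[y,u]$ is killed by
$Q_1$, we obtain from (2.2)
$$Q_1(a_iw)|_A=x_i(g)(yu^p-y^pu)\,w|_A=(y_ivw)|_A.$$
This holds for every $A$, so $\theta(a_iw)=y_ivw$ by Lemma
\ref{detect}.
\end{proof}

\begin{prop}\label{iso}
The ideal $I$ is an $A_p(E,E)$-submodule of $H^*(E)$, and $\theta$
gives an isomorphism $H^{2n+1}(E,\bZ)\cong I^{2n+2p}$ for every
$n\geq0$.
\end{prop}

\begin{proof}
By Lemma \ref{lower}, Lemma \ref{onto} and Proposition \ref{upper},
$$p^{d(n)}\leq|I^{2n+2p}|\leq|\theta H^{2n+1}(E,\bZ)|
\leq|H^{2n+1}(E,\bZ)|\leq p^{d(n)}.$$
So equality holds throughout. Thus $\theta$ is injective with image
$I$, and the image of a module homomorphism is a submodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The module structures are given by Lemma \ref{detect} and Proposition
\ref{iso}. For a finite $A_{\bZ}(E,E)$-module $M$, let $[M]$ be its
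class in the Grothendieck group, which records its composition factors.
If ${}_pM$ is the kernel of multiplication by $p$, then
$$[{}_pM]=[M]-[pM]=[M/pM].$$
For $m\geq 0$, the group $H^{m+1}(E,\bZ)$ is finite, and the Bockstein
sequence
$$0\lorarr\bH^m\lorarr H^m(E,\Fp)\lorarr{}_pH^{m+1}(E,\bZ)\lorarr0$$
gives $[H^m(E,\Fp)]=[\bH^m]+[\bH^{m+1}]$. We have
$[\bH^{2n}]=[H^{2n}(E)]+[N^{2n}]$ by definition, and
$[\bH^{2n+1}]=[I^{2n+2p}]$ by Proposition \ref{iso}. Hence, for
$n\geq 0$,
\begin{align*}
[H^{2n}(E,\Fp)]&=[H^{2n}(E)]+[N^{2n}]+[I^{2n+2p}],\\
[H^{2n+1}(E,\Fp)]&=[I^{2n+2p}]+[N^{2n+2}]+[H^{2n+2}(E)].
\end{align*}
Since $N^0=0$ and $I$ starts in degree $2p+2$, the shifted modules in
the theorem vanish in negative degrees. So these two formulas are (1)
and (2).
\end{proof}

\begin{rem}
{\rm
The facts about $H^{odd}(E,\bZ)$ that are the starting point of
\cite{HY2} now appear as consequences. By Proposition \ref{iso}, this
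group has exponent $p$. Since equality holds in Lemma \ref{lower}, the
elements used in its proof span $I$, so $a_1$ and $a_2$ generate
$H^{odd}(E,\bZ)$ over $\Fp[y_1,y_2,v]$.
}
\end{rem}

\begin{rem}
{\rm
The simple modules which occur in $H^*(E)$, $N$ and $I$ are listed in
\cite{HY} and \cite[Proposition 3.1, Theorem 3.5]{HY2}. Those lists
are separate from Theorem \ref{main}, and we neither use nor reprove
them.
}
\end{rem}

\end{document}
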